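\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\seq}[1]{{\underline{#1}}}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Bad}{Bad}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}

\title{Erd\H{o}s--Szekeres-type statements in dimension 1:\\
a short proof via a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set $\bPhi$ of semialgebraic predicates is called
Erd\H{o}s--Szekeres if, for each $n$, all sufficiently long real sequences
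have an $n$-term subsequence on which some member of $\bPhi$ holds everywhere.
Bukh and Matou\v{s}ek proved that length $2^{2^{Cn}}$ then suffices, with
$C=C(\bPhi)$, and that the Erd\H{o}s--Szekeres property is decidable.

We give a short proof of both results. We keep their reduction to transformed
fast-growing sequences, and we replace the analysis of the parameters of the
transformation by the nonvanishing of a determinant. The decision algorithm
becomes one quantifier elimination, followed by reading off leading
coefficients. The only results quoted are the monotone subsequence theorem
and, for the algorithm, Tarski's theorem.
\end{abstract}

\section{Introduction}

\heading{Motivation and background. }
Erd\H{o}s and Szekeres \cite{ES} proved in 1935 that any sequence of more than
$(n-1)^2$ distinct real numbers has a strictly monotone subsequence with $n$
terms. On such a subsequence the polynomial $x_2-x_1$ has constant sign. If we
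ask the same for a polynomial in $k$ variables, Ramsey's theorem still
supplies a subsequence, but the bound is a tower of height~$k$. Bukh and
Matou\v{s}ek \cite{BM} discovered that two exponentials are enough for every
$k$, and that statements of this kind can be checked by an algorithm. Our
purpose is to give a simpler proof of these facts.

\heading{Erd\H{o}s--Szekeres predicates. }
We use the terminology of \cite{BM}. A \emph{predicate}
$\Phi(x_1,\ldots,x_k)$ of \emph{arity} $k\ge1$ is always semialgebraic, that
is, a Boolean combination of sign conditions on real polynomials in
$x_1,\ldots,x_k$. Signs take the three values $-1,0,+1$. By a
\emph{$k$-tuple of} a sequence $\seq x=(x_1,\ldots,x_n)$ we mean a $k$-term
subsequence. The predicate $\Phi$ holds \emph{everywhere} on $\seq x$ if all
$k$-tuples of $\seq x$ satisfy it, and \emph{nowhere} if none does.
Throughout, $\bPhi$ is a finite nonempty set of predicates, possibly of
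different arities.

\begin{definition}
Let $\ES_\bPhi(n)$ be the least $N$ such that each real sequence of length $N$
has an $n$-term subsequence on which some $\Phi\in\bPhi$ holds everywhere. The
set $\bPhi$ is \emph{Erd\H{o}s--Szekeres} if such an $N$ exists for all~$n$.
\end{definition}

\heading{The results. }
We prove the two main theorems of \cite{BM} (Theorems 1.4 and 1.7 there).

\begin{theorem}[Ramsey function]\label{t:bound}
If $\bPhi$ is Erd\H{o}s--Szekeres, then $\ES_\bPhi(n)\le 2^{2^{Cn}}$ for all
$n\ge1$, where $C$ depends only on~$\bPhi$.
\end{theorem}

\begin{theorem}[Decidability]\label{t:decide}
It is decidable whether a given finite set of predicates with rational
coefficients is Erd\H{o}s--Szekeres.
\end{theorem}

Examples in \cite{BM} and in Conlon et al.\ \cite{CFPSS} show that the bound
is optimal up to the value of~$C$. As in \cite{BM}, it is derived from a
statement about arbitrary predicates. Call a sequence \emph{homogeneous} for
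$\bPhi$ if each $\Phi\in\bPhi$ holds everywhere or nowhere on it.

\begin{prop}\label{p:homog}
For every $\bPhi$ there is an integer $C$ such that all real sequences of
length $2^{2^{Cn}}$ have homogeneous subsequences of length $n$. Here $C$
depends only on the arities of the predicates and on the number and degrees of
their polynomials.
\end{prop}

\heading{Earlier proofs. }
The proof in \cite{BM}, which builds on Rosenthal's thesis \cite{Ros}, has two
parts. The first finds a subsequence of the form $A+By_i$ or $A+B/y_i$, up to
reversal, where the $y_i$ grow very fast. The second part deals with the
uncontrolled parameters $A$ and $B$, which enter the coefficients of the
polynomials after substitution. One passes to a portion of the sequence for
which each ratio of two coefficients is either ``dwarfed'' or ``gigantic'',
and records the outcome as a \emph{type}. The algorithm runs through all
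candidate types and tests which are feasible. Feasibility is not a first-order
condition as it stands, and it is turned into one using the polynomial growth
of semialgebraic functions. This second part occupies Sections 3, 5 and~6
of~\cite{BM}.

Chernikov, Starchenko and Thomas \cite{CST} gave another proof of the upper
bound, which extends to polynomially bounded o-minimal expansions of $\R$ and
shows that the constant in Proposition~\ref{p:homog} is independent of the
coefficients. They quote the first part from \cite{BM}. They then trade the
parameters for extra variables by a finite version of Shelah's shrinking of
indiscernibles. Their tools are uniform definability of types over finite
sets, invariant types, and compactness. We know of no other proofs. The more
recent bounds of Jin and Tomon \cite{JT} and of Adibelli and Tomon \cite{AT}
hold in all dimensions, but the former concerns linear polynomials and the
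latter is a tower whose height grows with the degree.

\heading{What is new. }
The first part stays. The material of Sections~\ref{s:grow} and~\ref{s:find}
is due to \cite{BM,Ros}, and we only give a condensed, complete proof of it.
The second part is replaced by two short arguments.

In Section~\ref{s:blocks} we cut the transformed sequence into blocks and show
that a polynomial has constant sign on all but a bounded number of them.
Conclusions of this kind, and the idea of trading parameters for variables,
appear in \cite[Section~3]{CST}. Our contribution is the proof: each
exceptional block yields a zero of the polynomial, and too many zeros make a
fixed determinant vanish on a fast-growing sequence. This adapts the classical
determinant criterion for Chebyshev systems \cite{KS} to several variables. It
uses no model theory, and it never examines the sizes of the coefficients
involving $A$ and~$B$.

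In Section~\ref{s:algo} we use the same lemma to stretch counterexamples of one
fixed length into arbitrarily long ones. This gives decidability without
types, feasibility tests, or growth estimates for semialgebraic functions.

\section{Fast-growing sequences and their images}\label{s:grow}

\begin{definition}
For $R\ge2$, a sequence $\seq y=(y_1,\ldots,y_n)$ is \emph{$R$-growing} if
$y_1\ge R$ and $y_{i+1}\ge y_i^R$ for all $i<n$. An \emph{image} of $\seq y$
is a sequence
\[
(A+By_1^{\varepsilon},\ldots,A+By_n^{\varepsilon}),\qquad
A,B\in\R,\quad \varepsilon\in\{-1,+1\},
\]
or the reversal of such a sequence. The value $B=0$ is allowed.
\end{definition}

The property of being $R$-growing survives passing to a subsequence, and also
decreasing~$R$.

A \emph{Laurent polynomial} is a finite real linear combination of monomials
$\seq y^\alpha=y_1^{\alpha_1}\cdots y_m^{\alpha_m}$ with
$\alpha\in\mathbb Z^m$. We compare two exponent vectors at the last coordinate
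in which they differ. The monomial with the largest exponent vector, and its
coefficient, are called \emph{leading}.

\begin{observation}\label{o:lead}
Let $g(y_1,\ldots,y_m)$ be a nonzero Laurent polynomial. If $R$ is large
enough in terms of $g$, then at every $R$-growing sequence of length $m$ the
sign of $g$ is that of its leading coefficient.
\end{observation}

\begin{proof}
Let $\seq y^\alpha$ be the leading monomial of $g$ and $\seq y^\beta$ any other
one. Let $j$ be the last index with $\alpha_j\ne\beta_j$, and put
$E:=\sum_i|\alpha_i-\beta_i|$. We have $\alpha_j-\beta_j\ge1$, and
$1\le y_i\le y_j^{1/R}$ for $i<j$. So for $R\ge 2E$,
\[
\seq y^\alpha/\seq y^\beta\ge y_j^{1-E/R}\ge\sqrt R .
\]
For large $R$ the leading term therefore outweighs all the others together.
\end{proof}

The next proposition is proved in Section~\ref{s:find}.

\begin{prop}\label{p:find}
Let $R=2^r$, where $r\ge1$ is an integer. Every real sequence of length at
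least $64^{R^{2n}}$ contains, as a subsequence, an image of an $R$-growing
sequence of length~$n$.
\end{prop}

\section{Homogeneous blocks and the Ramsey function}\label{s:blocks}

A \emph{block} of a sequence is a nonempty run of consecutive terms. Here is
the key lemma.

\begin{lemma}\label{l:block}
For all $k$ and $D$ there is $R=R(k,D)$ with the following property. Let $p$
be a real polynomial in $k$ variables of degree at most $D$, and let an image
$\seq x$ of an $R$-growing sequence be cut into blocks. Then, with fewer than
$M:=(2D+1)^k$ exceptions, each block is such that $p$ has the same sign on all
its $k$-tuples.
\end{lemma}

\begin{proof}
Put $\Lambda:=\{-D,\ldots,D\}^k$, so that $|\Lambda|=M$. For $M$ disjoint
$k$-tuples of variables $\vv_1,\ldots,\vv_M$, consider
\[
\Delta(\vv_1,\ldots,\vv_M):=
\det\bigl(\vv_j^{\,\alpha}\bigr)_{1\le j\le M,\ \alpha\in\Lambda}.
\]
The $M!$ terms in the expansion of this determinant involve distinct
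monomials, so $\Delta$ is a nonzero Laurent polynomial. It depends only on $k$
and $D$. Using Observation~\ref{o:lead}, we fix $R$ so that $\Delta$ vanishes
at no $R$-growing sequence of length~$kM$.

Now let $p$ and $\seq x$ be given. Reversing both $\seq x$ and the order of
the variables of $p$ if necessary, we may assume that
$x_i=A+By_i^\varepsilon$, where $\seq y$ is $R$-growing. Write
\[
q(\vv):=p(A+Bv_1^\varepsilon,\ldots,A+Bv_k^\varepsilon)
=\sum_{\alpha\in\Lambda}c_\alpha\vv^\alpha .
\]
Suppose that there are $M$ exceptional blocks; in particular, not all
$c_\alpha$ are zero. Let $I_1,\ldots,I_M$, from left to right, be the closed
real intervals spanned by the corresponding blocks of~$\seq y$.

The set of all $R$-growing $k$-tuples of real numbers from $I_j$ is connected,
because in logarithmic coordinates it is defined by linear inequalities. It
contains all $k$-tuples of the block spanning $I_j$, so the sign of $q$ is not
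constant on it. By continuity, $q$ has a zero $\vv_j$ in this set.

Since $\min I_{j+1}\ge(\max I_j)^R$, the concatenation of
$\vv_1,\ldots,\vv_M$ is $R$-growing. But the equations $q(\vv_j)=0$ say that
the nonzero vector $(c_\alpha)$ lies in the kernel of the matrix
$(\vv_j^{\,\alpha})$. Hence $\Delta(\vv_1,\ldots,\vv_M)=0$, contrary to the
choice of~$R$.
\end{proof}

Let $p_1,\ldots,p_s$ list the polynomials in $\bPhi$, once for each predicate
in which they occur. We regard $p_i$ as a polynomial in all the $k_i$
variables of that predicate, and let $D_i$ be its degree (zero for a
constant). Set
\begin{equation}\label{e:L}
L:=1+\sum_{i=1}^s(2D_i+1)^{k_i},\qquad R_\bPhi:=\max_i R(k_i,D_i).
\end{equation}
A block that is exceptional for no $p_i$ is homogeneous, and so we obtain the
following.

\begin{corollary}\label{c:block}
If $R\ge R_\bPhi$ and an image of an $R$-growing sequence is cut into $L$
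blocks, then at least one of the blocks is homogeneous for~$\bPhi$.\qed
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{p:homog}]
Let $R=2^r$ be the least power of two with $R\ge R_\bPhi$, and put
$C:=2rL+3$. Then $2^{2^{Cn}}\ge64^{R^{2Ln}}$, so Proposition~\ref{p:find}
provides a subsequence that is an image of an $R$-growing sequence of length
$Ln$. Cut it into $L$ blocks of length $n$ and apply Corollary~\ref{c:block}.
\end{proof}

Call a sequence \emph{bad} if every $\Phi\in\bPhi$ holds nowhere on it.
Subsequences of bad sequences are bad.

\begin{proof}[Proof of Theorem~\ref{t:bound}]
Let $k$ be the largest arity in $\bPhi$. If $\bPhi$ is Erd\H{o}s--Szekeres,
then no sequence of length $\ES_\bPhi(k)$ is bad.

From now on we use only that there is no bad sequence of some length $n_0$. On
a homogeneous sequence of length $n_0n$ some $\Phi\in\bPhi$ must then hold
somewhere, and hence everywhere. Thus Proposition~\ref{p:homog} gives
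$\ES_\bPhi(n)\le2^{2^{Cn_0n}}$ for all $n\ge1$.
\end{proof}

The two paragraphs of this proof also establish the next statement.

\begin{corollary}\label{c:bad}
The set $\bPhi$ is Erd\H{o}s--Szekeres if and only if the lengths of bad
sequences are bounded.\qed
\end{corollary}

\section{Finding an image of a fast-growing sequence}\label{s:find}

Following \cite[Section~4]{BM}, we apply a bisection argument twice, the
second time to logarithms.

\begin{lemma}\label{l:halve}
Every set of $4^m$ real numbers contains points
$a,a+\sigma d_1,\ldots,a+\sigma d_m$, where $\sigma\in\{-1,+1\}$, $d_1>0$, and
$d_{i+1}\ge2d_i$ for all $i<m$.
\end{lemma}

\begin{proof}
We show by induction on $h$ that a finite set of at least $2^h$ reals contains
a point $a$ and $h$ further points such that, of any two on the same side of
$a$, one is at least twice as far from $a$ as the other. The lemma follows by
taking $h=2m$ and the side with more points.

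The case $h=0$ is trivial. For $h\ge1$, let $u<v$ be the extreme points of the
set. By symmetry, assume that at least half of the set lies in
$[u,(u+v)/2]$. Apply the inductive hypothesis to this part, and add $v$ to the
chosen points. Every previously chosen $x>a$ satisfies
$x-a\le(u+v)/2-a\le(v-a)/2$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:find}]
Put $m:=rn$ and $K:=4^{4^m}$, so the given sequence has at least $K^3$ terms.
If some value occurs at least $K$ times, then, as $K\ge n$, we have the desired
image with $B=0$. Otherwise there are at least $K^2$ distinct values, and the
monotone subsequence theorem gives a strictly monotone subsequence $\seq z$ of
length~$K$.

By Lemma~\ref{l:halve}, the terms of $\seq z$ include numbers $A+\sigma d_i$,
$1\le i\le4^m$, with $d_{i+1}\ge2d_i>0$. The $4^m$ numbers $\log_2d_i$ differ
pairwise by at least~$1$. By the lemma again, they include
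$b,b+\varepsilon t_1,\ldots,b+\varepsilon t_m$, where $\varepsilon=\pm1$,
$t_1\ge1$, and $t_{j+1}\ge2t_j$. Define
\[
B:=\sigma2^b,\qquad y_i:=2^{t_{ri}}\quad(1\le i\le n).
\]
Since $t_r\ge2^{r-1}\ge r$ and $t_{r(i+1)}\ge Rt_{ri}$, the sequence $\seq y$
is $R$-growing. The numbers
$A+By_i^\varepsilon=A+\sigma2^{b+\varepsilon t_{ri}}$ are terms of $\seq z$,
and they are strictly monotone in $i$. So they occur in $\seq z$ either in
this order or in the reverse order.
\end{proof}

\section{Deciding the Erd\H{o}s--Szekeres property}\label{s:algo}

We use Tarski's theorem \cite{Tar}: given a first-order formula built from
polynomial equations and inequalities with rational coefficients, one can
compute a quantifier-free formula of the same kind that is equivalent to it
over~$\R$.

Let $k$ be the largest arity in $\bPhi$, let $L$ be as in \eqref{e:L}, and put
$m:=kL$. Badness of $(x_1,\ldots,x_m)$ is expressed by a finite conjunction of
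negated instances of the predicates, which we denote by
$\Bad(x_1,\ldots,x_m)$. For positive $y_1,\ldots,y_m$, the statement
``$\seq y$ has a bad image'' is then expressed by
\begin{align*}
\Theta(\seq y):=\exists A,B,x_1,\ldots,x_m:\ &
\Bigl(\bigwedge_{i=1}^m x_i=A+By_i\ \vee\
      \bigwedge_{i=1}^m x_iy_i=Ay_i+B\Bigr)\\
&\wedge\ \bigl(\Bad(x_1,\ldots,x_m)\vee\Bad(x_m,\ldots,x_1)\bigr).
\end{align*}

\paragraph{Algorithm.}\ \\
\emph{Input:} The set $\bPhi$, with rational coefficients.\\
\emph{Output:} YES or NO, according to whether $\bPhi$ is Erd\H{o}s--Szekeres.
\begin{enumerate}
\item Eliminate the quantifiers from $\Theta$, obtaining a Boolean combination
of sign conditions on polynomials in $y_1,\ldots,y_m$.
\item Replace each nonzero polynomial by its leading coefficient and evaluate
the formula. Return YES if it is false and NO if it is true.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:decide}]
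Fix a power of two $R\ge R_\bPhi$ so large that Observation~\ref{o:lead}
applies to all nonzero polynomials produced in Step~1. Then the truth value
computed in Step~2 is the value of $\Theta$ at \emph{every} $R$-growing
sequence of length~$m$.

Suppose that this value is false, so that no $R$-growing sequence of length
$m$ has a bad image. By Proposition~\ref{p:find}, every sequence of length
$64^{R^{2m}}$ has a subsequence that is not bad, and hence is not bad itself.
By Corollary~\ref{c:bad}, the answer YES is correct.

Suppose that the value is true, and let $n\ge k$. Take any $R$-growing
sequence $\seq y$ of length $Ln$, cut it into $L$ blocks of length $n$, and
mark $k$ terms in each block. The $m$ marked terms form an $R$-growing
sequence, so they have a bad image. Using the same $A$, $B$, $\varepsilon$ and
direction, extend it to an image $\seq x$ of all of $\seq y$, and carry the
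blocks and marks over to $\seq x$. By Corollary~\ref{c:block}, some block of
$\seq x$ is homogeneous. Its $k$ marked terms form a bad sequence, so each
$\Phi\in\bPhi$ fails on at least one tuple of this block, and therefore on all
of them. The block is thus a bad sequence of length $n$. Since $n$ was
arbitrary, Corollary~\ref{c:bad} shows that the answer NO is correct.
\end{proof}

\end{document}
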